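\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Nonconvex superlevel sets for the fractional Laplacian in convex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the capacitary potential of a convex ring, that is, the solution of
\[
(P)\quad\left\{\begin{aligned}
(-\Delta)^su&=0&&\text{ in $D_0\setminus\overline{D}_1$,}\\
u&=0&&\text{ in $\R^N\setminus D_0$,}\\
u&=1&&\text{ in $\overline{D}_1$,}
\end{aligned}\right.
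\]
where $s\in(0,1)$ and $D_1\subset\subset D_0$ are bounded open convex sets. For the Laplacian, all superlevel sets of $u$ are convex by the theorem of Gabriel and Lewis. We show that this theorem does not extend to the fractional Laplacian. Smooth counterexamples exist for every $s\in(0,1)$ if $N\geq5$, for $s\geq\frac12$ if $N=4$, and in every dimension $N\geq 2$ if $s$ is close to $1$. They are obtained from two failures of concavity for Green functions of thin convex sets.
\end{abstract}

\section{Introduction}

Let $N\geq2$ and let $D_0,D_1\subset\R^N$ be bounded open convex sets with $\overline D_1\subset D_0$. This paper concerns the shape of the unique continuous solution of
\begin{equation}\label{ring}
\left\{\begin{aligned}
(-\Delta)^su&=0&&\text{ in $D_0\setminus\overline{D}_1$,}\\
u&=0&&\text{ in $\R^N\setminus D_0$,}\\
u&=1&&\text{ in $\overline{D}_1$.}
\end{aligned}\right.
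\end{equation}
Here $s\in(0,1)$, and the fractional Laplacian in $\R^n$ is given by
\[
(-\Delta)^su(x)=\lim_{\epsilon\to0^+}\int_{\R^n\setminus B_\epsilon(x)}(u(x)-u(y))\,\nu(x-y)\,dy,\qquad \nu(z)=\frac{c_{n,s}}{|z|^{n+2s}},
\]
with $c_{n,s}=s4^s\pi^{-n/2}\,\Gamma(\frac n2+s)/\Gamma(1-s)$. We call a function $f$ \emph{quasiconcave} on a set $E$ if
\[
f(p_1)\geq\min\{f(p_0),f(p_2)\}\qquad\text{whenever $p_0,p_1,p_2\in E$ and $p_1$ lies on the segment $[p_0,p_2]$.}
\]
For convex $E$ this means that all superlevel sets $\{f\geq\ell\}$ are convex.

Gabriel \cite{G57} proved that the harmonic potential of a convex ring in $\R^3$ is quasiconcave, and Lewis \cite{L77} obtained this for the $p$-Laplacian in all dimensions. For problem \eqref{ring}, Jarohs, Kulczycki and Salani \cite{JKS19} showed that starshapedness of $D_0$ and $D_1$ passes to the superlevel sets, and Jarohs \cite{J18} extended this to the fractional $p$-Laplacian. Novaga and Ruffini \cite{NR15} proved convexity of the superlevel sets for $s=\frac12$ and $D_0=\R^N$. Other classical concavity results have also been carried over. The torsion function of a convex set is $\frac1{2s}$-concave by recent work of Liu, Shi and Zhang \cite{LSZ26}, which settles a conjecture of Kulczycki \cite{K17}, and Clark and Laugesen \cite{CL26} proved the Brunn--Minkowski inequality for the Riesz capacities with $s<\frac12$. To our knowledge, whether the theorem of Gabriel and Lewis itself holds for \eqref{ring} has not been decided for any $s\in(0,1)$ and $N\geq2$. We show that it fails, and that it does so for every order and in every dimension in the following sense.

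\begin{thm}[Nonconvex superlevel sets]\label{main}
There is $s_0\in(\frac12,1)$ with the following property. Let $N\geq2$ and $s\in(0,1)$, and assume that
\begin{enumerate}
\item $N+2s\geq5$, or
\item $s\geq s_0$.
\end{enumerate}
Then there are bounded open convex sets $D_1\subset\subset D_0\subset\R^N$, both with $C^\infty$ boundary of positive Gauss curvature, and $\ell\in(0,1)$ such that the superlevel set $\{u\geq \ell\}$ of the solution $u$ of \eqref{ring} is not convex.
\end{thm}

Counterexamples in convex rings are known for some local equations with lower order terms, see \cite{HNS16} for semilinear equations and \cite{Q26} for a Gaussian weight. In Theorem \ref{main} there is no such term, and convexity is lost through nonlocality alone.

Our argument resembles the device behind the strong comparison principle in \cite[Section 3]{J18}. Changing a function on a remote set produces a source term in its equation (see also \cite[Lemma 2.8]{IMS16}), and this source is able to support a small bump. In \cite{J18} a positive lower bound for the source suffices. We determine the source and the optimal bump to leading order. For the Green function $G_\Omega$ and the torsion function $T_\Omega$ of a long thin set $\Omega$ this gives
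\[
G_\Omega(x,y)\approx T_\Omega(x)\,\nu(x-y)\,T_\Omega(y)\qquad\text{for distant points $x,y$.}
\]
The right-hand side hardly depends on the part of $\Omega$ between $x$ and $y$. A second computation of this kind shows how this part enters, namely through an explicit integral, and that integral is not concave under Minkowski addition. In the plane we use instead that, for $s$ near $1$, the remote source abruptly ends the exponential decay along a strip. This leads to the two parts of the next result, from which Theorem \ref{main} is deduced.

\begin{thm}\label{green}
\begin{enumerate}
\item Let $n+2s\geq4$. There are bounded open convex sets $\Omega\subset\Omega'\subset\R^n$ and distinct points $x,y\in\Omega$ such that
\[
G_{\frac12(\Omega+\Omega')}(x,y)^{-\frac1{n-2s}}>\tfrac12\,G_{\Omega}(x,y)^{-\frac1{n-2s}}+\tfrac12\,G_{\Omega'}(x,y)^{-\frac1{n-2s}}.
\]
\item There is $s_0\in(\frac12,1)$ such that for $s\in[s_0,1)$ the Green function $G_\Sigma(\cdot,0)$ of the strip $\Sigma=\R\times(-1,1)$ is not quasiconcave on $\Sigma\setminus\{0\}$.
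\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{green} is in contrast with the concavity properties of classical Green functions and hitting probabilities found by Borell \cite{B84}.
\item Theorem \ref{main} covers all $s$ for $N\geq5$, and the half Laplacian for $N\geq4$. It does not decide the cases $N\in\{2,3\}$, $s<s_0$ and $N=4$, $s<\frac12$, and we have not computed $s_0$. We make no claim about $D_0=\R^N$ or about the fractional $p$-Laplacian with $p\neq2$.
\end{enumerate}
\end{remark}

The paper has four further sections. Section \ref{prelim} contains an elementary inequality and the facts from potential theory that we need. In Section \ref{remote} we estimate the effect of remote mass. Theorem \ref{green} is proved in Section \ref{thin} and Theorem \ref{main} in Section \ref{rings}.

\section{Preliminaries and notation}\label{prelim}

We write $B_r(x)$ for the open ball of radius $r$ about $x$, $B_r=B_r(0)$, and $E^c$ for the complement of a set $E$. Points of $\R^n$ are written as $x=(x_1,x')$ with $x'\in\R^{n-1}$, and $Z_h=\{x\in\R^n:|x'|<h\}$ is the cylinder of radius $h$. Throughout, $n\geq2$.

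\subsection{An elementary inequality}

The threshold in the first part of Theorem \ref{main} comes from the following lemma.

\begin{lemma}\label{elementary}
For $m\geq0$ let
\[
b_m=\int_{1/5}^{1/2}\Big(\frac{4}{25\,z(1-z)}\Big)^{m+1}dz .
\]
Then $(m-1)b_m>\frac15$ for all $m\geq3$.
\end{lemma}

\begin{proof}
The function $q(z)=z(1-z)$ satisfies $(q')^2=1-4q$, and so $(q'q^{-m})'=(4m-2)q^{-m}-mq^{-m-1}$. Integration over $(\frac15,\frac12)$ gives
\begin{equation}\label{recursion}
m\,b_m=\frac{12}{125}+\frac4{25}(4m-2)\,b_{m-1}\qquad\text{for $m\geq1$.}
\end{equation}
We have $b_0=\frac4{25}\ln4\in(0.22,0.23)$, and \eqref{recursion} yields the exact relations
\[
b_2=0.09408+0.1536\,b_0,\qquad b_3=0.082176+0.08192\,b_0 .
\]
Thus $b_2<\frac{3}{20}$ and $b_3>\frac1{10}$. By H\"older's inequality $m\mapsto\ln b_m$ is convex, so that for $m\in[3,4]$
\[
(m-1)b_m\geq(m-1)\,b_3\Big(\frac{b_3}{b_2}\Big)^{m-3}>\frac{m-1}{10}\Big(\frac23\Big)^{m-3}\geq\frac15 .
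\]
The last step holds because $(m-1)(\frac23)^{m-3}$ is log-concave and equals $2$ at $m=3$ and $m=4$. Finally, if $m\geq4$ and the claim holds for $m-1$, then \eqref{recursion} gives
\[
125\,m\,b_m>28+\frac{24}{m-2}>25+\frac{25}{m-1}=\frac{25m}{m-1},
\]
which is the claim for $m$.
\end{proof}

\subsection{Green functions and capacitary potentials}

Let $X$ be the isotropic stable process in $\R^n$ with generator $-(-\Delta)^s$. We write $\PP_x$ and $\EE_x$ when it starts at $x$. The projection of $X$ to a coordinate subspace is the corresponding process in that subspace. For $\Omega$ open and $K$ compact let
\[
\tau_\Omega=\inf\{t\geq0:X_t\notin\Omega\},\qquad\sigma_K=\inf\{t\geq0:X_t\in K\}.
\]
Expectations involving $X_{\tau_\Omega}$ are taken over $\{\tau_\Omega<\infty\}$. All open sets below satisfy an exterior cone condition at each boundary point. We use the following standard facts, for which we refer to \cite{BBK09,BKK08}.

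\begin{enumerate}
\item[(G1)] $G_{\R^n}(x,y)$ is a positive multiple of $|x-y|^{2s-n}$. The Green function $G_\Omega$ is symmetric. It is positive and continuous off the diagonal of $\Omega\times\Omega$, and it vanishes outside $\Omega\times\Omega$. The torsion function is $T_\Omega(x)=\int G_\Omega(x,y)\,dy=\EE_x\tau_\Omega$.
\item[(G2)] For open $U\subset\Omega\subset\R^n$ we have
\[
G_\Omega(x,y)=G_U(x,y)+\EE_xG_\Omega(X_{\tau_U},y),\qquad T_\Omega(x)=T_U(x)+\EE_xT_\Omega(X_{\tau_U}).
\]
If $U$ is bounded and $\chi\in C_c^\infty(\R^n)$, then $\chi(x)=\EE_x\chi(X_{\tau_U})+\int G_U(x,\xi)(-\Delta)^s\chi(\xi)\,d\xi$.
\item[(G3)] (See \cite{IW62,B97}.) If $U$ is bounded and convex and $x\in U$, then $\PP_x(X_{\tau_U}\in\partial U)=0$, and $X_{\tau_U}$ has the density
\[
P_U(x,z)=\int_UG_U(x,\xi)\,\nu(\xi-z)\,d\xi,\qquad z\notin\overline U .
\]
\item[(G4)] (See \cite{BGR61,Ge61}.) For $|x|<\rho<|z|$,
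\[
P_{B_\rho}(x,z)=\frac{\Gamma(\frac n2)\sin(\pi s)}{\pi^{n/2+1}}\Big(\frac{\rho^2-|x|^2}{|z|^2-\rho^2}\Big)^s\frac1{|x-z|^n}.
\]
Moreover, $T_{Z_h}(x)=\kappa\,(h^2-|x'|^2)_+^s$ with $\kappa=\kappa(n,s)>0$. If $n=2$, then $\kappa=1/\Gamma(1+2s)$, $T_{B_1}(0)=4^{-s}\Gamma(1+s)^{-2}$, and
\[
G_{B_1}(x,0)=\frac{|x|^{2s-2}}{4^s\pi\,\Gamma(s)^2}\int_0^{|x|^{-2}-1}\frac{t^{s-1}}{1+t}\,dt\qquad\text{for $0<|x|<1$.}
\]
\end{enumerate}

For a compact convex set $K$ contained in an open convex set $\Omega$ we put
\[
u_{K,\Omega}(x)=\PP_x(\sigma_K<\tau_\Omega).
\]
The solution of \eqref{ring} is $u_{\overline D_1,D_0}$. The next lemma allows us to work with nonsmooth and unbounded sets.

\begin{lemma}\label{approx}
Assume that $u_{K,\Omega}$ is not quasiconcave on $\R^n$ for some such pair $K\subset\Omega\subset\R^n$. Then the conclusion of Theorem \ref{main} holds, with the same $s$, for every $N\geq n$.
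\end{lemma}

\begin{proof}
Failure of quasiconcavity is a strict inequality between three values, so it is inherited by good pointwise approximations. With $k=N-n$, the function $u_{K\times[-L,L]^k,\,\Omega\times\R^k}(\cdot,0)$ increases to $u_{K,\Omega}$ as $L\to\infty$. We may therefore assume $N=n$.

Call a bounded open convex set smooth if its boundary is $C^\infty$ with positive Gauss curvature. There are smooth sets $\Omega_j\uparrow\Omega$ containing $K$ (see \cite[Section 3.4]{S14}). By quasi-left continuity of $X$ we have $\tau_{\Omega_j}\uparrow\tau_\Omega$ a.s., whence $u_{K,\Omega_j}\uparrow u_{K,\Omega}$. Let $D_0=\Omega_j$ with $j$ large, and take closures $K_i\subset D_0$ of smooth sets with $K_i\downarrow K$. On the event that $\sigma_{K_i}<\tau_{D_0}$ for all $i$, quasi-left continuity gives $\sigma_K=\lim\sigma_{K_i}\leq\tau_{D_0}$ a.s. Equality is impossible, since $X_{\sigma_K}\in D_0$. Hence $u_{K_i,D_0}\downarrow u_{K,D_0}$, and we let $D_1$ be the interior of $K_i$ with $i$ large. Then $u(p_1)<\ell<\min\{u(p_0),u(p_2)\}$ for some $p_1\in[p_0,p_2]$ and $\ell\in(0,1)$.
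\end{proof}

\begin{lemma}\label{smallball}
There is $c=c(n,s)>0$ such that for every open convex $\Omega\subset\R^n$ and all distinct $x,y\in\Omega$
\[
\lim_{\rho\to0^+}\rho^{2s-n}\,u_{\overline{B_\rho(y)},\Omega}(x)=c\,G_\Omega(x,y).
\]
\end{lemma}

\begin{proof}
Let $K=\overline{B_\rho(y)}$ and let $\mu$ be its Riesz equilibrium measure \cite{La72}. It is supported in $K$, has mass $c\rho^{n-2s}$, and $\int G_{\R^n}(\cdot,z)\,d\mu(z)=1$ on $K$. Put $v=\int G_\Omega(\cdot,z)\,d\mu(z)$. By (G2) for the pair $\Omega\subset\R^n$ we have $v=1+O(\rho^{n-2s})$ uniformly on $K$. By (G2) for the pair $\Omega\setminus K\subset\Omega$,
\[
v(x)=\EE_x\big[v(X_{\sigma_K});\,\sigma_K<\tau_\Omega\big]=(1+o(1))\,u_{K,\Omega}(x).
\]
On the other hand, $v(x)=(1+o(1))\,c\rho^{n-2s}G_\Omega(x,y)$ by continuity of $G_\Omega(x,\cdot)$ at $y$.
\end{proof}

\section{The effect of remote mass}\label{remote}

In this section $\Omega\subset\R^n$ is open and convex with $T_\Omega\leq\Lambda$ for some $\Lambda<\infty$. If $U\subset\Omega$ is bounded, open and convex, then (G2) and (G3) give for $x\in U$ and $y\in\Omega$
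\begin{equation}\label{source}
G_\Omega(x,y)=G_U(x,y)+\int_{\Omega\setminus U}P_U(x,z)\,G_\Omega(z,y)\,dz .
\end{equation}
The last term is the solution in $U$, with zero exterior data, for the source $\int_{\Omega\setminus U}\nu(\cdot-z)G_\Omega(z,y)\,dz$. So \eqref{source} is a linear analogue of the device from \cite{J18} described in the introduction.

Lemmas \ref{exit} and \ref{upper} are known from the proofs of the boundary Harnack principle in \cite{B97,BKK08}. We repeat the arguments because we need constants that do not depend on $s$. Lemma \ref{sharp} is a uniform version of the behaviour of Green functions at inaccessible boundary points described in \cite{BKK08}.

\begin{lemma}\label{exit}
There is $C=C(n)$ such that for $x\in\Omega$, $r>0$ and $U=\Omega\cap B_r(x)$
\begin{align}
\PP_x(X_{\tau_U}\in\Omega)&\leq Cr^{-2s}\,T_\Omega(x),\label{exit1}\\
\int_{B_r(x)^c}G_\Omega(x,z)\,dz\leq T_\Omega(x)-T_U(x)&\leq C\Lambda r^{-2s}\,T_\Omega(x).\label{exit2}
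\end{align}
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(B_1)$ with $0\leq\chi\leq1$ and $\chi(0)=1$. By the Fourier transform, $|(-\Delta)^s\chi|\leq C(n)$. The bump $\chi_r=\chi((\cdot-x)/r)$ vanishes on $\Omega\setminus U$, so (G2) gives
\[
\PP_x(X_{\tau_U}\in\Omega)\leq1-\EE_x\chi_r(X_{\tau_U})=\int G_U(x,\xi)(-\Delta)^s\chi_r(\xi)\,d\xi\leq Cr^{-2s}\,T_U(x).
\]
This proves \eqref{exit1}. The first inequality in \eqref{exit2} follows from $G_U\leq G_\Omega$, and the second from (G2) and \eqref{exit1}.
\end{proof}

\begin{lemma}\label{upper}
There is $C=C(n)$ such that for distinct $x,y\in\Omega$ and $0<r\leq|x-y|/4$
\begin{align}
G_\Omega(x,y)&\leq C\,T_\Omega(x)\Big(r^{-2s}\sup_{B_{2r}(x)}G_\Omega(\cdot,y)+\int_{B_{2r}(x)^c}\nu(x-z)\,G_\Omega(z,y)\,dz\Big),\label{upper1}\\
G_\Omega(x,y)&\leq C\,T_\Omega(x)\,T_\Omega(y)\,|x-y|^{-n-2s}.\label{upper2}
\end{align}
\end{lemma}

\begin{proof}
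We use \eqref{source} with $U=\Omega\cap B_r(x)$, noting that $G_U(x,y)=0$. The integral over $B_{2r}(x)$ is estimated by \eqref{exit1}. For $z\notin B_{2r}(x)$, (G3) gives $P_U(x,z)\leq2^{n+2}T_\Omega(x)\nu(x-z)$. This proves \eqref{upper1}.

Now let $r=|x-y|/4$, $\xi\in\Omega\cap B_{2r}(x)$ and $\rho\in(\frac r2,r)$. If $X$ is in $\Omega$ when it leaves $\Omega\cap B_\rho(\xi)$, then it leaves $B_\rho(\xi)$ at that time. Hence by (G2)
\[
G_\Omega(\xi,y)\leq\int_{|z|>\rho}P_{B_\rho}(0,z)\,G_\Omega(\xi+z,y)\,dz .
\]
By (G4) we have $P_{B_\rho}(0,z)\leq C\sin(\pi s)\,r^{s-n}(|z|-\rho)^{-s}$. The mean of this kernel over $\rho\in(\frac r2,r)$ is at most $C\frac{\sin(\pi s)}{1-s}r^{-n}\leq Cr^{-n}$. Thus $G_\Omega(\xi,y)\leq Cr^{-n}T_\Omega(y)$. Since $c_{n,s}\leq C(n)$, \eqref{upper2} follows from \eqref{upper1}.
\end{proof}

For bounded $\Omega$ and $z\notin\overline\Omega$ we set
\[
V_\Omega(z)=1+\int_\Omega T_\Omega(\xi)\,\nu(\xi-z)\,d\xi .
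\]

\begin{lemma}\label{sharp}
Let $\Omega$ be bounded, $x,y\in\Omega$ and $z\notin\overline\Omega$. Then
\begin{align}
G_\Omega(x,y)&=(1+o(1))\,T_\Omega(x)\,\nu(x-y)\,T_\Omega(y)&&\text{as $|x-y|\to\infty$,}\label{sharp1}\\
P_\Omega(x,z)&=(1+o(1))\,T_\Omega(x)\,\nu(x-z)\,V_\Omega(z)&&\text{as $|x-z|\to\infty$.}\label{sharp2}
\end{align}
For fixed $n,s,\Lambda$, the terms $o(1)$ are uniform in $\Omega$ and in the points.
\end{lemma}

\begin{proof}
We drop the index $\Omega$ and let $C$ depend on $n,s,\Lambda$. Let $\rho=|x-y|\geq16$, $r=\sqrt\rho$ and $U=\Omega\cap B_r(x)$. We split the integral in \eqref{source} into three parts.

If $|z-y|<r$, then $\nu(\xi-z)=(1+o(1))\nu(x-y)$ for all $\xi\in U$. By (G3) and \eqref{exit2}, this part equals
\[
(1+o(1))\,T_U(x)\,\nu(x-y)\int_{B_r(y)}G(z,y)\,dz=(1+o(1))\,T(x)\,\nu(x-y)\,T(y).
\]
If $r\leq|z-y|<\frac\rho2$, then $P_U(x,z)\leq CT(x)\nu(x-y)$, and the integral of $G(\cdot,y)$ over this region is at most $Cr^{-2s}T(y)$ by \eqref{exit2}. If $|z-y|\geq\frac\rho2$, then $G(z,y)\leq CT(y)\nu(x-y)$ by \eqref{upper2}, and the integral of $P_U(x,\cdot)$ over $\Omega\setminus U$ is at most $Cr^{-2s}T(x)$ by \eqref{exit1}. So the last two parts are at most $Cr^{-2s}T(x)\nu(x-y)T(y)$, and \eqref{sharp1} follows.

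For \eqref{sharp2}, let $\rho=|x-z|\geq16$ and $r=\sqrt\rho$. We split $P(x,z)=\int_\Omega G(x,\xi)\nu(\xi-z)\,d\xi$ into four parts. By \eqref{exit2}, the region $|\xi-x|<r$ contributes $(1+o(1))T(x)\nu(x-z)$, and the region $r\leq|\xi-x|<\frac\rho2$ contributes at most $Cr^{-2s}T(x)\nu(x-z)$. By \eqref{upper2}, the latter bound also holds for the region where $|\xi-x|\geq\frac\rho2$ and $|\xi-z|\geq r$. By \eqref{sharp1}, the remaining region $|\xi-z|<r$ contributes
\[
(1+o(1))\,T(x)\,\nu(x-z)\int_{B_r(z)}T(\xi)\nu(\xi-z)\,d\xi=(1+o(1))\,T(x)\,\nu(x-z)\big(V(z)-1+O(r^{-2s})\big).
\]
Since $V\geq1$, the sum of the four parts gives \eqref{sharp2}.
\end{proof}

\section{Green functions of thin convex sets}\label{thin}

\subsection{Spindles}

Put $m=n-1+2s$ and $w(z)=(z(1-z))^{-m-1}$, and fix $\eta\in(0,\frac1{10})$. For $t\in(\eta,\frac12]$ and $R\geq1$ let
\[
h_t(z)=\min\{z+\eta,\;1+\eta-z,\;t\},\qquad S_t=\{x\in\R^n:|x'|<h_t(x_1/R)\}.
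\]
Thus $S_t$ is the intersection of a long double cone with the cylinder $Z_t$. The sets $S_t$ increase with $t$, and
\begin{equation}\label{joint}
\{(x,t):\eta<t<\tfrac12,\ x\in S_t\}\quad\text{is an open convex subset of $\R^{n+1}$.}
\end{equation}
The points $0$ and $Re_1$ lie in the two tips, which do not depend on $t$. We write
\[
g_R(t)=G_{S_t}(0,Re_1),\qquad j(t)=2m\,t^{m-1}\int_{t-\eta}^{1/2}w(z)\,dz .
\]

\begin{lemma}\label{expansion}
There is $\gamma=\gamma(n,s)>0$ such that for fixed $\eta<t<t'<\frac12$
\[
\frac{g_R(t')}{g_R(t)}=1+\gamma R^{-m}\Big(\int_t^{t'}j(\theta)\,d\theta+o(1)\Big)\qquad\text{as $R\to\infty$.}
\]
\end{lemma}

\begin{proof}
Write $G,T,P,V$ for the objects belonging to $S=S_t$, and $G',T'$ for those belonging to $S'=S_{t'}$. Both sets lie in $Z_1$, so Section \ref{remote} applies with $\Lambda=\kappa$. With $a=t-\eta>0$, every $\zeta\in S'\setminus S$ satisfies $\zeta_1/R\in[a,1-a]$.

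\emph{Step 1: the torsion functions.} Let $z\in(-\eta,1+\eta)$, $x=(Rz,x')$, $h=h_t(z)$ and $\delta\in(0,h)$. Since $h_t$ is $1$-Lipschitz, $Z_{h-\delta}\cap B_{\delta R}(x)\subset S\cap B_{\delta R}(x)\subset Z_{h+\delta}$. Hence \eqref{exit2} gives
\[
T_{Z_{h-\delta}}(x)-C(\delta R)^{-2s}\leq T(x)\leq T_{Z_{h+\delta}}(x)+C(\delta R)^{-2s}.
\]
Letting $R\to\infty$ and then $\delta\to0$, we obtain $T(Rz,x')\to\kappa(h_t(z)^2-|x'|^2)_+^s$. The same holds for $T'$ with $h_{t'}$. In particular,
\begin{equation}\label{tips}
T'(Re_1)/T(Re_1)\to1 ,
\end{equation}
because $h_t(1)=h_{t'}(1)=\eta$. Let $\phi=w$ on $[a,1-a]$ and $\phi=w(a)$ elsewhere. This function is bounded and Lipschitz, and $\phi\geq1$. With $\kappa'=\kappa\int_{\R^{n-1}}(1-|x'|^2)^s_+\,dx'$, dominated convergence gives
\begin{equation}\label{volume}
\frac1R\int_{S'}\phi\Big(\frac{\xi_1}R\Big)(T'-T)(\xi)\,d\xi\to\kappa'\int_a^{1-a}(h_{t'}^m-h_t^m)\,w\,dz=\kappa'\int_t^{t'}j(\theta)\,d\theta .
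\end{equation}
For the last equality, note that $\partial_\theta h_\theta^m(z)$ equals $m\theta^{m-1}$ for $z\in(\theta-\eta,1-\theta+\eta)$ and vanishes outside the closure of this interval.

\emph{Step 2: the difference of the Green functions.} By \eqref{source} for the pair $S\subset S'$,
\begin{equation}\label{difference}
G'(x,y)-G(x,y)=\int_{S'\setminus S}P(x,\zeta)\,G'(\zeta,y)\,d\zeta\qquad\text{for $x\in S$, $y\in S'$.}
\end{equation}
Take $x=0$ and $y=Re_1$. Both points have distance at least $aR$ from $S'\setminus S$, so Lemma \ref{sharp} applies to both factors in the integral. Moreover, since $n+2s=m+1$,
\[
\nu(\zeta)\,\nu(\zeta-Re_1)=(1+o(1))\,c_{n,s}^2R^{-2m-2}\phi(\zeta_1/R)\qquad\text{uniformly in $\zeta\in S'\setminus S$.}
\]
We obtain
\begin{equation}\label{difference2}
g_R(t')-g_R(t)=(1+o(1))\,c_{n,s}^2R^{-2m-2}\,T(0)\,T'(Re_1)\,I_R,
\end{equation}
where
\[
I_R=\int_{S'\setminus S}\phi\Big(\frac{\zeta_1}R\Big)V(\zeta)\,T'(\zeta)\,d\zeta .
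\]

\emph{Step 3: evaluation of $I_R$.} We have $\int_SP(x,\zeta)\,dx=V(\zeta)-1$. Integrating \eqref{difference} over $x\in S$ and adding $\int_{S'\setminus S}G'(\zeta,y)\,d\zeta$ to both sides, we find
\[
T'(y)-T(y)=\int_{S'\setminus S}V(\zeta)\,G'(\zeta,y)\,d\zeta\qquad\text{for $y\in S'$.}
\]
Multiply this by $\phi(y_1/R)$ and integrate over $S'$. By \eqref{exit2} with $r=\sqrt R$ and the properties of $\phi$,
\[
\int_{S'}G'(\zeta,y)\,\phi\Big(\frac{y_1}R\Big)dy=(1+o(1))\,\phi\Big(\frac{\zeta_1}R\Big)T'(\zeta)\qquad\text{uniformly in $\zeta\in S'$.}
\]
Thus the integral on the left of \eqref{volume} equals $(1+o(1))I_R$, and $I_R/R\to\kappa'\int_t^{t'}j(\theta)\,d\theta$.

Finally, $g_R(t)=(1+o(1))\,c_{n,s}R^{-m-1}T(0)T(Re_1)$ by \eqref{sharp1}. Dividing \eqref{difference2} by this and using \eqref{tips}, we get the claim with $\gamma=c_{n,s}\kappa'$.
\end{proof}

\begin{lemma}\label{three}
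Let $n+2s\geq4$ and $\beta=n-2s$. There are $\eta\in(0,\frac1{10})$, $R\geq1$ and $\eta<t_0<t_1<t_2<\frac12$ such that
\[
t_1>\frac{t_0+t_2}2\qquad\text{and}\qquad g_R(t_1)^{-1/\beta}>\frac{g_R(t_0)^{-1/\beta}+g_R(t_2)^{-1/\beta}}2 .
\]
\end{lemma}

\begin{proof}
We have $m\geq3$, so by Lemma \ref{elementary} we may fix $\eta\in(0,\frac1{10})$ with $(m-1)b_m>\frac15+\eta$. At $t=\frac15+\eta$ we then have
\[
j'(t)=2m\,t^{m-2}\Big((m-1)\int_{1/5}^{1/2}w\,dz-t\,w(\tfrac15)\Big)=2m\,t^{m-2}w(\tfrac15)\big((m-1)b_m-t\big)>0 .
\]
Hence $j$ is strictly increasing on an interval $[t_0,t_2]\subset(\eta,\frac12)$ about this point. If $t_1$ is slightly larger than the midpoint of the interval, then $\int_{t_0}^{t_1}j<\int_{t_1}^{t_2}j$. By Lemma \ref{expansion},
\[
\Big(\frac{g_R(t_0)}{g_R(t_1)}\Big)^{-1/\beta}+\Big(\frac{g_R(t_2)}{g_R(t_1)}\Big)^{-1/\beta}=2+\frac{\gamma}{\beta}R^{-m}\Big(\int_{t_0}^{t_1}j-\int_{t_1}^{t_2}j+o(1)\Big),
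\]
which is less than $2$ for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{green}.1]
Take $\Omega=S_{t_0}$, $\Omega'=S_{t_2}$, $x=0$ and $y=Re_1$ as in Lemma \ref{three}. By \eqref{joint} we have $\frac12(\Omega+\Omega')\subset S_{t_1}$, and the claim follows because Green functions increase with the domain.
\end{proof}

\subsection{The strip}

In this subsection $n=2$ and $s\in[\frac12,1)$, and no constant depends on $s$. We write $f=G_\Sigma(\cdot,0)$, and for $a>0$
\[
A(a)=f(a,0),\qquad F(a)=(1-s)\,a^{-2-2s}.
\]
Note that $c_{2,s}\leq C(1-s)$ and $\sin(\pi s)\geq2(1-s)$. Moreover, $T_\Sigma(x)\leq(1-x_2^2)_+^s\leq1$ by (G4).

\begin{lemma}\label{lower}
There is $c_0>0$ such that for $a\geq2$ and $|x_2|<1$
\begin{equation}\label{lower1}
f(a,x_2)\geq\tfrac14(1-x_2^2)A(a)\qquad\text{and}\qquad A(a)\geq c_0F(a).
\end{equation}
Moreover, for each fixed $a\geq2$ the value $A(a)$ is bounded below by a positive number independent of $s$.
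\end{lemma}

\begin{proof}
Let $p=(a,0)$ and $B=B_1(p)$. By \eqref{source}, $f=\int P_B(\cdot,z)f(z)\,dz$ in $B$. For $x=(a,x_2)$ and $z\notin\overline B$ we have $|z-x|\leq2|z-p|$, so (G4) gives $P_B(x,z)\geq\frac14(1-x_2^2)P_B(p,z)$. This proves the first inequality. For $z\in B_1$ we have $P_B(p,z)\geq2\pi^{-2}(1-s)(2a)^{-2-2s}$, and $\int_{B_1}f\geq T_{B_1}(0)\geq\frac14$. This proves the second one.

The same comparison of Poisson kernels in the balls $B_{1/4}((b,0))$ shows that $A(b')\geq\frac13A(b)$ whenever $b\geq\frac12$ and $|b'-b|\leq\frac18$. By (G4), $A(\frac12)\geq G_{B_1}((\frac12,0),0)$ is bounded below independently of $s$. The last claim follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{green}.2]
Assume that $f$ is quasiconcave on $\Sigma\setminus\{0\}$. We derive a contradiction if $s$ is close to $1$. Since $f$ is even in each variable, $A$ is nonincreasing and $f(z)\leq A(|z_1|)$ for $z_1\neq0$.

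Let $r\geq1$ and $x=(a,x_2)\in\Sigma$ with $a\geq4r$. We estimate the integral in \eqref{upper1}. For $|z|<\frac a2$ we use $\nu(x-z)\leq CF(a)$ and $\int f\leq1$. For $|z|\geq\frac a2$ we use $f(z)\leq Ca^{-2-2s}$, which follows from \eqref{upper2}, and $\int_{B_2^c}\nu\leq C(1-s)$. So there is an absolute constant $C_1\geq1$ with
\[
f(a,x_2)\leq C_1(1-x_2^2)^s\big(r^{-1}A(a-2r)+F(a)\big).
\]
Fix $r=32C_1$ and put $Q=A/F$. As $F(a-2r)\leq16F(a)$, we get
\begin{equation}\label{decay}
f(a,x_2)\leq(1-x_2^2)^s\Big(\tfrac12Q(a-2r)+C_1\Big)F(a)\qquad\text{for $a\geq4r$.}
\end{equation}
Taking $x_2=0$ and iterating gives
\begin{equation}\label{iterate}
Q(b+2ri)\leq2^{-i}Q(b)+2C_1\qquad\text{for $b\geq2r$ and $i=0,1,2,\dots$}
\end{equation}
Now choose, in this order, $d\in(0,\frac14)$, $M>2C_1$, an integer $k\geq 1$ and a number $L$ such that
\[
(4d)^{1/2}(2C_1+1)<\frac{c_0}{16},\qquad\frac{dM}4\geq\frac{c_0}{16},\qquad2^k\geq M,\qquad dL=2r(k+1).
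\]
None of these depends on $s$. Since $F(L)\leq1-s$, Lemma \ref{lower} provides $s_0\in(\frac12,1)$ such that $Q(L)>M$ for all $s\in[s_0,1)$. Fix such an $s$. By \eqref{iterate}, $Q$ takes values below $M$ to the right of $L$. Hence there is $a\geq L$ with $Q(a)=M$. Consider the points
\[
p_0=(a,1-d),\qquad p_2=(a+L,0),\qquad p_1=(1-d)p_0+dp_2=\big(a+2r(k+1),(1-d)^2\big).
\]
By \eqref{lower1} and $a+L\leq2a$,
\[
f(p_0)\geq\frac{dM}4F(a)\geq\frac{c_0}{16}F(a),\qquad f(p_2)\geq c_0F(2a)\geq\frac{c_0}{16}F(a).
\]
On the other hand, $Q(a+2rk)\leq1+2C_1$ by \eqref{iterate}, and $1-(1-d)^4\leq4d$. Thus \eqref{decay} gives
\[
f(p_1)\leq(4d)^{1/2}(2C_1+1)F(a)<\frac{c_0}{16}F(a).
\]
This contradicts the quasiconcavity of $f$.
\end{proof}

\section{Nonconvex superlevel sets}\label{rings}

The second case of Theorem \ref{main} follows quickly from Theorem \ref{green}.2. For the first case we use the classical device of turning a Minkowski family into the slowly varying cross sections of a convex set in one more dimension.

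\begin{proof}[Proof of Theorem \ref{main}]
Let $s_0$ be as in Theorem \ref{green}.2. If $s\geq s_0$, then that result and Lemma \ref{smallball} show that $u_{\overline B_\rho,\Sigma}$ is not quasiconcave for small $\rho$. Lemma \ref{approx} gives the claim for all $N\geq2$.

Now let $N+2s\geq5$. Put $n=N-1$, so that $n+2s\geq4$, and fix $\beta,\eta,R,t_0,t_1,t_2$ as in Lemma \ref{three}. Write $y=Re_1$ and $g_i=g_R(t_i)$, and let
\[
r_0=g_0^{-1/\beta},\qquad r_2=g_2^{-1/\beta},\qquad r_1=\tfrac12(r_0+r_2).
\]
Lemma \ref{three} states that $r_1^\beta g_1<1=r_0^\beta g_0=r_2^\beta g_2$. Hence there is $\lambda\in(0,\min\{r_0,r_2\})$ with
\[
(r_1+\lambda)^\beta g_1<(r_i-\lambda)^\beta g_i\qquad\text{for $i=0,2$.}
\]
Let $K_0,K_1,K_2\subset\R^n$ be the closed balls about $y$ with radii $\epsilon(r_0-\lambda)$, $\epsilon(r_1+\lambda)$ and $\epsilon(r_2-\lambda)$. By Lemma \ref{smallball} we may fix $\epsilon>0$ so small that the closed ball of radius $\epsilon(r_0+r_2+\lambda)$ about $y$ lies in $S_{t_0}$ and the numbers $v_i=u_{K_i,S_{t_i}}(0)$ satisfy
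\begin{equation}\label{gap}
v_1<\min\{v_0,v_2\}.
\end{equation}

For $\delta>0$ put
\[
\theta_0=t_0+\delta,\qquad\theta_2=t_2+\delta,\qquad\theta_1=\tfrac12(\theta_0+\theta_2),
\]
and let $\rho$ be the affine function with $\rho(\theta_i)=r_i$ for $i=0,1,2$. Its slope does not depend on $\delta$. We fix $\delta$ so small that
\[
\theta_1+\delta\leq t_1,\qquad\theta_2+\delta<\tfrac12,\qquad|\rho(\theta)-r_i|\leq\lambda\quad\text{for $|\theta-\theta_i|\leq\delta$ and $i=0,1,2$.}
\]
For $L\geq1$ define subsets of $\R^N=\R^n\times\R$ by
\begin{align*}
\Omega^L&=\{(x,L\theta):\eta<\theta<\tfrac12,\ x\in S_\theta\},\\
K^L&=\{(x,L\theta):\theta_0-\delta\leq\theta\leq\theta_2+\delta,\ |x-y|\leq\epsilon\rho(\theta)\}.
\end{align*}
By \eqref{joint} the set $\Omega^L$ is open and convex, and $K^L$ is a compact convex subset of it. Let $u^L=u_{K^L,\Omega^L}$ and $p_i=(0,L\theta_i)$, so that $p_1$ is the midpoint of $p_0$ and $p_2$.

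Start the stable process $(X,Y)$ in $\R^n\times\R$ at $p_i$. Let $\tau$ be the exit time of $X$ from the bounded set $S_{1/2}$, and let $E$ be the event that $\sup_{t\leq\tau}|Y_t-Y_0|\leq\delta L$. This supremum is a.s.\ finite and its law does not depend on $L$, so the probability of $E$ tends to $1$ as $L\to\infty$. The pair $(X,Y)$ leaves $\Omega^L$ no later than at time $\tau$, and on $E$ we have $|Y_t/L-\theta_i|\leq\delta$ for $t\leq\tau$. Therefore the following holds on $E$.
\begin{enumerate}
\item If $i\in\{0,2\}$ and $X$ enters $K_i$ before leaving $S_{t_i}$, then $(X,Y)$ enters $K^L$ before leaving $\Omega^L$. Indeed, $Y_t/L\geq t_i$ and $\rho(Y_t/L)\geq r_i-\lambda$.
\item If $i=1$ and $(X,Y)$ enters $K^L$ before leaving $\Omega^L$, then $X$ enters $K_1$ before leaving $S_{t_1}$. Indeed, $Y_t/L\leq t_1$ and $\rho(Y_t/L)\leq r_1+\lambda$.
\end{enumerate}
Since $X$ is the stable process in $\R^n$ started at $0$, it follows that
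\[
\limsup_{L\to\infty}u^L(p_1)\leq v_1\qquad\text{and}\qquad\liminf_{L\to\infty}u^L(p_i)\geq v_i\quad\text{for $i=0,2$.}
\]
By \eqref{gap}, the function $u^L$ is not quasiconcave for large $L$. An application of Lemma \ref{approx} completes the proof.
\end{proof}

\end{document}
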